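\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Theorems of Chernoff and Ingham]{A short proof of the theorems of Chernoff and Ingham on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Pusti and Ray extended the quasi-analyticity theorems of Chernoff and Ingham to Riemannian symmetric spaces of noncompact type. We give a short proof of both extensions. Pairing with a test function produces a moment problem on the half-line, whatever the rank, and Jensen's inequality solves it. No reduction to $K$-biinvariant functions and no polynomial approximation in several variables is needed.
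\end{abstract}

\subjclass[2020]{Primary 43A85; Secondary 22E30, 26E10}
\keywords{Riemannian symmetric space, quasi-analyticity, Chernoff's theorem, Ingham's theorem}

\maketitle

\section{Introduction}

If a nonzero function vanishes on an open set, then its Fourier transform cannot decay too fast, and the iterates of the Laplacian applied to it cannot grow too slowly. This paper is about the sharp form of these statements on a Riemannian symmetric space $X=G/K$ of noncompact type. We recall the two Euclidean models for motivation; neither is used below.

\begin{thm}[Ingham \cite{I}]
Let $\theta:[0,\infty)\to[0,\infty)$ decrease to zero. There is a nonzero $f\in C_c(\R)$ whose Fourier transform is $O(e^{-|\xi|\theta(|\xi|)})$ if and only if $\int_1^\infty\theta(r)\,dr/r<\infty$.
\end{thm}

\begin{thm}[Chernoff {\cite[Theorem 6.1]{Ch}}]
Suppose that $f\in C^\infty(\R^d)$, that $\Delta^mf\in L^2(\R^d)$ for every $m\ge0$, and that $\sum_{m\ge1}\|\Delta^mf\|_2^{-1/2m}=\infty$. If $f$ vanishes to infinite order at a point, then $f=0$.
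\end{thm}

Bhowmik, Pusti and Ray \cite{BPR1} obtained the following counterparts on $X$, and these are the results we prove. The notation is explained in Section 2.

\begin{thm}\label{chernoff}
Suppose that $f\in C^\infty(X)$, that $\Delta^mf\in L^2(X)$ for every $m\ge0$, and that
\[
\sum_{m=1}^\infty\|\Delta^mf\|_2^{-\frac1{2m}}=\infty .
\]
If $f$ vanishes on a nonempty open subset of $X$, then $f=0$.
\end{thm}

\begin{thm}\label{ingham}
Let $\theta:[0,\infty)\to[0,\infty)$ decrease to zero, let $d$ be the rank of $X$, and put
\[
I=\int_{\{\la\in\fa_+^*:\ |\la|\ge1\}}\frac{\theta(|\la|)}{|\la|^d}\,d\la .
\]
\begin{enumerate}
\item[$(a)$] If $I=\infty$, and $f\in L^1(X)$ vanishes on a nonempty open set and satisfies
\begin{equation}\label{decay}
\int_{\fa^*\times K}|\widetilde f(\la,k)|\,e^{|\la|\theta(|\la|)}\,|{\bf c}(\la)|^{-2}\,d\la\,dk<\infty,
\end{equation}
then $f=0$.
\item[$(b)$] If $I<\infty$, then for every $L>0$ some nonzero $f\in C_c^\infty(G//K)$ supported in $\B(o,L)$ satisfies \eqref{decay}.
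\end{enumerate}
\end{thm}

The proof in \cite{BPR1} first reduces to $K$-biinvariant functions and then applies de Jeu's theorem \cite{dJ} on density of polynomials in several variables. In higher rank the powers of $\Delta$ do not account for all Weyl group invariant polynomials, and the missing ones are supplied by Dunkl--Cherednik operators and Opdam's hypergeometric functions. The shorter proof in \cite{BPR2} supplies them through the Harish-Chandra isomorphism. It retains the reduction, de Jeu's theorem, and a lemma for shifting the index in a divergent series. Sarkar \cite{Sa} combines these tools with the irreducibility of the principal series. The papers \cite{BPR2,Sa} also treat vanishing at a single point, which we do not consider.

The closest argument to ours is that of Ganguly and Thangavelu \cite{GT1}; see \cite{GT2} for the noncompact case. On spaces of rank one they pass to spherical means, apply Carleman's theorem in one variable, and conclude from the analyticity of the spectral projections. We follow them in the last two steps, but replace the spherical means by a test function $\varphi$ supported in the set $U$ where $f$ vanishes. The image of $\widetilde f\,\overline{\widetilde\varphi}$ under $(\la,k)\mapsto|\la|$ is a measure on the half-line. Its even moments vanish because $\Delta$ is local, and they obey Carleman's condition by the Cauchy--Schwarz inequality, with no shift of index. The measure is therefore zero. As $\varphi$ varies, this says that the partial Fourier integrals of $f$ vanish on $U$, and these integrals are real analytic. Rank plays no role, and none of the tools listed in the previous paragraph is needed.

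The one-variable ingredients are classical, and we include their proofs. Lemma \ref{moments} is Carleman's uniqueness theorem for the Stieltjes moment problem \cite{Ca}; applying such a theorem to spectral measures is the idea behind Nussbaum's quasi-analytic vectors \cite{N}. The infinite product, the auxiliary convolution and the splitting at $r=n^4$ in Section 4 go back to Ingham \cite{I}, and the last two are also used in \cite{BPR1,GT1}.

Section 2 lists the standard facts about $X$ that we use. Section 3 proves Theorem \ref{chernoff}, and ends by noting that it holds on every connected complete Riemannian manifold, which answers a question in \cite{BPR1}. Section 4 proves Theorem \ref{ingham}.

\section{Riemannian symmetric spaces of noncompact type}

Our references for this section are \cite{H1,H2}. Let $G$ be a connected noncompact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $X=G/K$ with the metric given by the Killing form. We write $o=eK$, $\B(x,L)$ for the open ball with centre $x$ and radius $L$, and $\Delta$ for the Laplace--Beltrami operator. Functions on $X$ are regarded as right $K$-invariant functions on $G$, and $C_c^\infty(G//K)$ denotes the $K$-biinvariant test functions.

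Fix an Iwasawa decomposition $G=KAN$, let $\fa$ be the Lie algebra of $A$, and define $H:G\to\fa$ by $g\in K\exp H(g)N$. The map $H$ is real analytic. The Killing form gives an inner product $\langle\cdot,\cdot\rangle$ and a norm $|\cdot|$ on $\fa^*$. As usual, $\fa_+^*$ is the positive chamber, $\rho$ is the half sum of the positive roots with multiplicities, $W$ is the Weyl group and ${\bf c}$ is Harish-Chandra's function. We put
\[
\Omega=\fa^*\times K,\qquad d\sigma=|W|^{-1}|{\bf c}(\la)|^{-2}\,d\la\,dk,\qquad \cL=-\Delta-|\rho|^2 .
\]
The density $|{\bf c}(\la)|^{-2}$ is bounded by a polynomial. The functions
\[
e_{\la,k}(gK)=e^{-(i\la+\rho)H(g^{-1}k)},\qquad(\la,k)\in\Omega,
\]
satisfy $\cL e_{\la,k}=|\la|^2e_{\la,k}$, and $e_{\la,k}(x)$ is real analytic jointly in $(x,\la,k)$. Since $|e_{\la,k}|=e_{0,k}$, they are uniformly bounded on each compact subset of $X$. The Fourier transform of $f\in L^1(X)$ is defined almost everywhere on $\Omega$ by
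\[
\widetilde f(\la,k)=\int_Xf(x)\,\overline{e_{\la,k}(x)}\,dx .
\]
In particular, for $\varphi\in C_c^\infty(X)$ the function $\widetilde\varphi$ is bounded, and
\begin{equation}\label{symbol}
(\cL\varphi)^{\sim}=|\la|^2\,\widetilde\varphi .
\end{equation}

The Fourier transform extends to an isometry of $L^2(X)$ into $L^2(\Omega,\sigma)$. If $f\in L^1(X)$ and $\widetilde f\in L^1(\Omega,\sigma)$, then $f(x)=\int_\Omega\widetilde f(\la,k)e_{\la,k}(x)\,d\sigma$ almost everywhere \cite[Ch.~III, Theorems 1.5 and 1.9]{H1}. Hence, if $p\in\{1,2\}$, $f\in L^p(X)$ and $\widetilde f\in L^p(\Omega,\sigma)$, then
\begin{equation}\label{parseval}
\int_Xf\,\overline\varphi\,dx=\int_\Omega\widetilde f\;\overline{\widetilde\varphi}\,d\sigma,\qquad\varphi\in C_c^\infty(X),
\end{equation}
by polarization when $p=2$ and by Fubini's theorem when $p=1$.

On a complete manifold $\Delta$ is essentially self-adjoint on $C_c^\infty$ \cite{St}. So if $f,\Delta f\in L^2(X)$, there are test functions $\varphi_j$ with $\varphi_j\to f$ and $\Delta\varphi_j\to\Delta f$ in $L^2(X)$, and \eqref{symbol} gives
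\begin{equation}\label{laplace}
(\Delta f)^{\sim}=-(|\la|^2+|\rho|^2)\widetilde f .
\end{equation}

The remaining facts are needed only in Section 4. If $\psi\in C_c^\infty(G//K)$, then $\widetilde\psi(\la,k)$ is independent of $k$ and is written $\widehat\psi(\la)$. For $f\in L^1(X)$, the convolution $f*\psi(g)=\int_Gf(gy)\psi(y^{-1})\,dy$ belongs to $L^1(X)$ and has Fourier transform $\widetilde f\,\widehat\psi$ \cite[Ch.~III, \S1]{H1}. Finally, we have the Paley--Wiener theorem \cite[Ch.~IV, Theorem 7.1]{H2}.

\begin{thm}\label{PW}
For $R>0$, the map $\psi\mapsto\widehat\psi$ is a bijection from the functions in $C_c^\infty(G//K)$ supported in $\overline{\B(o,R)}$ onto the $W$-invariant entire functions on $\fa_\C^*$ that are $O\big((1+|\la|)^{-j}e^{R|\im\la|}\big)$ for every $j$.
\end{thm}

\section{Chernoff's theorem for symmetric spaces}

We need one fact from function theory. If $F\not\equiv0$ is holomorphic in $\re z>0$ and bounded in $\re z\ge1$, then
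\begin{equation}\label{jensen}
\int_{\R}\frac{\log|F(1+iy)|}{1+y^2}\,dy>-\infty .
\end{equation}
This is Jensen's inequality for bounded functions in the disc \cite[Theorem 15.19]{Ru}, transferred to the half-plane. Throughout, $M_1,M_2,\dots$ are finite nonnegative numbers such that
\begin{equation}\label{carleman}
\sum_{m=1}^\infty M_m^{-\frac1{2m}}=\infty,
\end{equation}
a term with $M_m=0$ being counted as infinite.

\begin{lem}[Carleman]\label{moments}
Let $\nu$ be a complex Borel measure on $[0,\infty)$ with $\int r^{2m}\,d|\nu|\le CM_m$ for all $m\ge1$. If $\int r^{2m}\,d\nu=0$ for all $m\ge0$, then $\nu=0$.
\end{lem}

\begin{proof}
After dividing $\nu$ by a constant, we may assume that $C=1$ and that $|\nu|$ has mass at most $1$. Put
\[
F(z)=\int\frac{d\nu(r)}{r^2+z^2},\qquad\re z>0 .
\]
Since $|r^2+z^2|=|z+ir|\,|z-ir|\ge(\re z)^2$, the function $F$ is holomorphic, and $|F|\le1$ for $\re z\ge1$. The quotient of $r^{2m}-(-z^2)^m$ by $r^2+z^2$ is a polynomial in $r^2$, so its integral against $\nu$ is zero. Therefore
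\[
|z^{2m}F(z)|=\left|\int\frac{r^{2m}\,d\nu(r)}{r^2+z^2}\right|\le M_m,\qquad\re z\ge1 .
\]

Suppose that $F\not\equiv0$. Then the numbers $b_m=eM_m^{1/2m}$ are positive, and $|F(1+iy)|\le e^{-2m}$ whenever $y\ge b_m$. Among any $n$ distinct positive integers one is at least $n$, so
\[
-\log|F(1+iy)|\ge\#\{m\ge1:b_m\le y\},\qquad y\in\R .
\]
Integrating and using \eqref{carleman}, we get
\[
\int_\R\frac{-\log|F(1+iy)|}{1+y^2}\,dy\ge\sum_{m=1}^\infty\int_{b_m}^\infty\frac{dy}{1+y^2}\ge\sum_{m=1}^\infty\frac1{1+b_m}=\infty,
\]
contrary to \eqref{jensen}. Thus $F\equiv0$. Differentiating with respect to $z^2$ at $z=1$ shows that $\nu$ annihilates $(1+r^2)^{-j}$ for all $j\ge1$. These functions span a dense subspace of $C_0([0,\infty))$ by the Stone--Weierstrass theorem, so $\nu=0$.
\end{proof}

The next proposition gives Theorem \ref{chernoff} when $p=2$, and will give Theorem \ref{ingham}$(a)$ when $p=1$.

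\begin{prop}\label{key}
Let $p\in\{1,2\}$. Suppose that $f\in L^p(X)$, $\widetilde f\in L^p(\Omega,\sigma)$, and
\[
\big\|\,|\la|^{2m}\widetilde f\,\big\|_{L^p(\Omega,\sigma)}\le M_m,\qquad m\ge1,
\]
where $(M_m)$ satisfies \eqref{carleman}. If $f$ vanishes on a nonempty open set $U$, then $f=0$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} Fix $\varphi\in C_c^\infty(U)$. Then $\widetilde\varphi\in L^2\cap L^\infty$, so
\[
\nu_\varphi(E)=\int_{\{|\la|\in E\}}\widetilde f\;\overline{\widetilde\varphi}\,d\sigma
\]
defines a complex measure on $[0,\infty)$. H\"older's inequality gives $\int r^{2m}\,d|\nu_\varphi|\le\|\widetilde\varphi\|_{p'}M_m$. Since $\cL^m\varphi$ is supported in $U$, it follows from \eqref{symbol} and \eqref{parseval} that
\[
\int r^{2m}\,d\nu_\varphi=\int_\Omega\widetilde f\;\overline{(\cL^m\varphi)^{\sim}}\,d\sigma=\int_Xf\,\overline{\cL^m\varphi}\,dx=0,\qquad m\ge0 .
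\]
By Lemma \ref{moments}, $\nu_\varphi=0$.

\medskip
\noindent{\bf Step 2.} For $R>0$ let $\Omega_R=\{(\la,k):|\la|\le R\}$. This set is compact and $\widetilde f$ is integrable on it. Define
\[
f_R(x)=\int_{\Omega_R}\widetilde f(\la,k)\,e_{\la,k}(x)\,d\sigma .
\]
The function $f_R$ is real analytic. Indeed, by joint analyticity and compactness, the Taylor series of $e_{\la,k}$ at a given point of $X$ converges to $e_{\la,k}$ on a fixed neighbourhood, uniformly for $(\la,k)\in\Omega_R$, and so it can be integrated term by term. By Fubini's theorem,
\begin{equation}\label{partial}
\int_Xf_R\,\overline\varphi\,dx=\int_{\Omega_R}\widetilde f\;\overline{\widetilde\varphi}\,d\sigma,\qquad\varphi\in C_c^\infty(X).
\end{equation}
For $\varphi\in C_c^\infty(U)$ the right side is $\nu_\varphi([0,R])=0$. Hence $f_R$ vanishes on $U$, and by analyticity on all of $X$. Both sides of \eqref{partial} therefore vanish for every $\varphi\in C_c^\infty(X)$. Letting $R\to\infty$ and using \eqref{parseval}, we obtain $f=0$.
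\end{proof}

\begin{proof}[Proof of Theorem \ref{chernoff}]
By \eqref{laplace} and the Plancherel theorem, $\|\,|\la|^{2m}\widetilde f\,\|_2\le\|\Delta^mf\|_2$. Apply Proposition \ref{key} with $p=2$ and $M_m=\|\Delta^mf\|_2$.
\end{proof}

\begin{rem}
Theorem \ref{chernoff} holds on every connected complete Riemannian manifold $Y$, by the same two steps. Let $f$ vanish on $U$, and let $P$ be the spectral measure of $T=\sqrt{-\Delta}$ on $L^2(Y)$. By essential self-adjointness, $f$ lies in the domain of every power of $T$. For $\varphi\in C_c^\infty(U)$, the measure $\nu_\varphi=\langle P(\cdot)f,\varphi\rangle$ satisfies
\[
\int r^{2m}\,d|\nu_\varphi|\le\|\Delta^mf\|_2\|\varphi\|_2,\qquad\int r^{2m}\,d\nu_\varphi=\langle(-\Delta)^mf,\varphi\rangle=0,
\]
so it is zero by Lemma \ref{moments}. Hence $u(t,\cdot)=\cosh(tT)P([0,R])f$ vanishes on $\R\times U$. Also $(\partial_t^2+\Delta)u=0$ on $\R\times Y$ in the sense of distributions, so $u$ is harmonic. By Aronszajn's theorem \cite{A}, a harmonic function on a connected Riemannian manifold that vanishes on a nonempty open set is zero. Taking $t=0$ and letting $R\to\infty$ gives $f=0$.

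Adding a variable in this way is a familiar device; compare \cite{M,JL}. On compact quasi-analytic manifolds, Bhowmik and Pradhan \cite{BP} prove quantitative uniqueness results for classes defined by regular weight sequences.
\end{rem}

\section{Ingham's theorem for symmetric spaces}

In polar coordinates, $I$ is a positive multiple of $\int_1^\infty\theta(r)\,dr/r$. Both parts of Theorem \ref{ingham} use the following construction.

\begin{lem}\label{bump}
Let $\vartheta:[0,\infty)\to[0,\infty)$ be decreasing, with $\int_1^\infty\vartheta(r)\,dr/r<\infty$, and let $L>0$. There is a nonzero $\psi\in C_c^\infty(G//K)$ supported in $\B(o,L)$ such that, for every $j$,
\[
|\widehat\psi(\la)|\le C_j(1+|\la|)^{-j}e^{-|\la|\vartheta(|\la|)},\qquad\la\in\fa^* .
\]
\end{lem}

\begin{proof}
The numbers $a_n=e\,\vartheta(n)/n$ are summable. Choose $n_0\ge1$ with $\sum_{n\ge n_0}a_n\le L/3$, and put
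\[
\Psi(z)=\prod_{n\ge n_0}\frac{\sin a_nz}{a_nz},
\]
where a factor with $a_n=0$ is $1$. Then $\Psi$ is even and entire, $\Psi(0)=1$, and $|\Psi(z)|\le e^{L|\im z|/3}$.

Let $r$ be so large that $\vartheta(r)\le1$. If $n_0\le n\le r\vartheta(r)$, then $n\le r$, and so $a_nr\ge e\,r\vartheta(r)/n\ge e$. Thus at least $r\vartheta(r)-n_0$ factors of $\Psi(r)$ have modulus at most $1/e$, and the others have modulus at most $1$. It follows that $|\Psi(r)|\le Ce^{-r\vartheta(r)}$ for all $r\ge0$.

Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\fa_\C^*$. Since $\Psi$ is even, $\Psi(\sqrt{\langle\la,\la\rangle})$ is a $W$-invariant entire function of $\la$. It is bounded by $e^{L|\im\la|/3}$, because $z^2=\langle\la,\la\rangle$ implies $2(\im z)^2=|z^2|-\re z^2\le2|\im\la|^2$. Take a nonzero $\chi\in C_c^\infty(G//K)$ supported in $\B(o,L/3)$. By Theorem \ref{PW}, the nonzero function $\widehat\chi(\la)\Psi(\sqrt{\langle\la,\la\rangle})$ equals $\widehat\psi$ for some $\psi\in C_c^\infty(G//K)$ supported in $\overline{\B(o,2L/3)}$. This $\psi$ has the required decay.
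\end{proof}

\begin{proof}[Proof of Theorem \ref{ingham}]
For part $(b)$, take $f=\psi$ from Lemma \ref{bump} with $\vartheta=\theta$. Then \eqref{decay} holds because $|{\bf c}(\la)|^{-2}$ is bounded by a polynomial.

For part $(a)$, note that $I=\infty$ forces $\theta>0$ everywhere. Let $f$ vanish on $\B(x_0,2L)$. Lemma \ref{bump} with $\vartheta(r)=\min\{1,r^{-1/2}\}$ gives a nonzero $\psi$ supported in $\B(o,L)$ with $|\widehat\psi(\la)|\le Ce^{-\sqrt{|\la|}}$. The function $h=f*\psi\in L^1(X)$ vanishes on $\B(x_0,L)$ by the triangle inequality. By \eqref{decay}, its transform $\widetilde h=\widetilde f\,\widehat\psi$ is integrable, and
\[
\int_\Omega|\la|^{n}\,|\widetilde h|\,d\sigma\le C\sup_{r\ge0}\,r^ne^{-r\theta(r)-\sqrt r},\qquad n\ge1,
\]
with $C$ independent of $n$. We bound the supremum using $x^ne^{-x}\le n!\le n^n$ for $x\ge0$:
\begin{align*}
r^ne^{-r\theta(r)}&\le r^ne^{-r\theta(n^4)}\le\big(n/\theta(n^4)\big)^n&&\text{if }r\le n^4,\\
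r^ne^{-\sqrt r}&\le\big(re^{-r^{1/4}}\big)^n\le24^n&&\text{if }r\ge n^4 .
\end{align*}
As $n/\theta(n^4)\ge1/\theta(0)$, taking $n=2m$ gives a constant $C'$ such that
\[
\int_\Omega|\la|^{2m}\,|\widetilde h|\,d\sigma\le M_m:=\left(\frac{C'm}{\theta(16m^4)}\right)^{2m},\qquad m\ge1 .
\]
These numbers satisfy \eqref{carleman}, since $\theta$ is decreasing and hence
\[
\sum_{m=1}^\infty\frac{\theta(16m^4)}m\ge\int_1^\infty\frac{\theta(16t^4)}t\,dt=\frac14\int_{16}^\infty\frac{\theta(r)}r\,dr=\infty .
\]
Proposition \ref{key} with $p=1$ now gives $h=0$, that is, $\widetilde f\,\widehat\psi=0$. The nonzero entire function $\widehat\psi$ vanishes only on a null subset of $\fa^*$. So $\widetilde f=0$ almost everywhere, and $f=0$ by the inversion formula.
\end{proof}

\begin{rem}
The same proof gives the pointwise version in \cite[Section 4]{BPR1}, where \eqref{decay} is replaced by $|\widetilde f(\la,k)|\le Ce^{-|\la|\theta(|\la|)}$. Part $(b)$ is contained in Lemma \ref{bump}. In part $(a)$ one keeps the factor $(1+|\la|)^{-j}$ in the bound for $\widehat\psi$, with $j$ large enough to make this factor $\sigma$-integrable.
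\end{rem}

\end{document}
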